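\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\pagestyle{plain}

\title{On the openness of tameness for bricks, stable modules and $g$-vector fans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that tameness is not an open condition when it is measured by moduli spaces of stable modules, by the $E$-invariant, or by the density of the $g$-vector fan. Over any algebraically closed field, we construct a flat two-parameter family of $28$-dimensional algebras with two simple modules in which each of these properties holds exactly off an explicit, Zariski dense, countable union of curves. We also determine the brick-tame members of the family. It follows that the analogue of Geiss's degeneration theorem fails for brick-tameness and that, in characteristic zero, the brick-tame locus is not constructible and the analogue of Han's Wild-Rank Conjecture fails for strict wildness.
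\end{abstract}

\vspace{10pt}
\begin{list}{\arabic{enumi}.}{\leftmargin=5ex \rightmargin=2ex \usecounter{enumi}}
\item {\sf Introduction}\hfill\pageref{intro-sec}
\item {\sf Background on presentations and Kronecker modules}\hfill\pageref{background-sec}
\item {\sf Twisted morphisms}\hfill\pageref{twisted-sec}
\item {\sf Wild and tame members of the family}\hfill\pageref{family-sec}
\item {\sf References}\hfill\pageref{biblio-sec}
\end{list}

\section{Introduction}\label{intro-sec}

The ground field $k$ is algebraically closed, of arbitrary characteristic unless we say otherwise. Algebras are basic and of finite dimension over $k$, and a module is a left module of finite dimension.

A basic question about any notion of representation type is how it varies in a family of algebras. Gabriel \cite{Ga} proved that finite type is an open condition. Geiss \cite{Ge} proved that a deformation of a tame algebra is tame (see also \cite{CB1}); more precisely, the tame algebras in a family form a countable intersection of open sets. The Tame-Open Conjecture asserts that this intersection is itself open \cite{DG,Han}. Han \cite{Han} deduced it from his Wild-Rank Conjecture, which bounds the rank of a bimodule exhibiting wildness in terms of the dimension of the algebra. Drozd made the same openness conjecture for derived tameness \cite[Conjecture 5.3]{Dr}.

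Invariant theory and $\tau$-tilting theory have produced four weaker notions of tameness. An algebra is \emph{brick-tame}, or Schur-tame, if its bricks come in one-parameter families \cite{BD,CC}. It is \emph{stably tame} if its moduli spaces of stable modules have dimension at most one (compare \cite{BST}). It is \emph{$E$-tame} if two general projective presentations of the same weight have no extensions \cite{DF,AI}, and it is \emph{$g$-tame} if its $g$-vector fan is dense \cite{AY,PY}. Tame algebras have all four properties; see \cite{PY,Pf} for the last two, and \cite{Pf,MP} for recent work on the relations between such conditions. The analogue of Geiss's theorem for $E$-tameness and $g$-tameness is a matter of semicontinuity (Proposition \ref{semicont-prop}). To our knowledge, it has not been decided whether these notions are open conditions. In this paper we show that none of the four is.

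One family serves for all of them. Consider the quiver with vertices $1,2$, two arrows $a_1,a_2\colon 1\to 2$, six loops $x_i^{\ell}$ at $1$ and six loops $y_i^{\ell}$ at $2$, where $i\in\{1,2\}$ and $\ell\in\{1,2,3\}$. Paths are composed from right to left. Put
\[
T=\{(s,t)\in k^2 \mid (1+s)(1+t)(1-st)\neq 0\}.
\]
For $(s,t)\in T$, let $A_{s,t}$ be the algebra of this quiver in which any product of two loops is zero and in which, for each $\ell$, the loops $x_i=x_i^\ell$ and $y_i=y_i^\ell$ satisfy
\begin{equation}\label{relations}
\begin{aligned}
y_1a_1&=(1+s)\,a_1x_1, &\qquad y_1a_2&=a_2x_1+t\,a_1x_2,\\
y_2a_2&=(1+t)\,a_2x_2, &\qquad y_2a_1&=a_1x_2+s\,a_2x_1.
\end{aligned}
\end{equation}
These algebras form a flat family of dimension $28$. The loops generate an ideal $J$, and $H=A_{s,t}/J$ is the Kronecker algebra. For $n\in\ZZ$, the formula
\[
\Delta_n(s,t)=\frac{s(1+s)^{n-1}-t(1+t)^{n-1}}{s-t}
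\]
defines a regular function on $T$, with $\Delta_n(t,t)=(1+t)^{n-2}(1+nt)$.

\begin{theorem}\label{stable-thm}
For $(s,t)\in T$ and $A=A_{s,t}$, the following are equivalent:
\begin{enumerate}
\item $\Delta_n(s,t)\neq 0$ for all $n\in\ZZ$;
\item every stable $A$-module is annihilated by $J$;
\item $A$ is stably tame;
\item $A$ is $E$-tame;
\item $A$ is $g$-tame.
\end{enumerate}
\end{theorem}

For bricks the answer is different.

\begin{theorem}\label{brick-thm}
For $(s,t)\in T$ and $A=A_{s,t}$, the following are equivalent:
\begin{enumerate}
\item $s=t$, and $1+nt\neq 0$ for all $n\in\ZZ$;
\item every brick over $A$ is annihilated by $J$;
\item $A$ is brick-tame;
\item $A$ is not strictly wild.
\end{enumerate}
\end{theorem}

From these two theorems we obtain the answer to the openness question, and somewhat more.

\begin{corollary}\label{main-cor}
\begin{enumerate}
\item The set of $(s,t)$ for which $A_{s,t}$ is stably tame (equivalently $E$-tame, or $g$-tame) is Zariski dense in $T$, and so is its complement. In particular, this set is neither open nor constructible.
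\item The algebra $A_{0,0}$ is brick-tame, whereas $A_{s,t}$ is strictly wild whenever $s\neq t$. In characteristic zero, the brick-tame locus is not constructible.
\item Suppose that $\operatorname{char}k=0$, $n\geq 2$ and $t=-1/n$. Then $A_{t,t}$ is strictly wild, but any bimodule exhibiting its strict wildness has rank at least $2n$.
\item The algebra $A_{2,2}$ has all four tameness properties in characteristic zero, and none of them in any characteristic $p\geq 5$.
\end{enumerate}
\end{corollary}

Every $A_{s,t}$ is wild in the classical sense, since it has a local quotient with six loops and radical square zero. Our results therefore say nothing about the Tame-Open and Wild-Rank Conjectures themselves.

The proofs rest on reading \eqref{relations} as the definition of a twisted morphism between two Kronecker modules. A brick not annihilated by $J$ produces a non-zero twisted morphism between Kronecker modules which admit no non-zero ordinary morphism. Conversely, such a twisted morphism produces a wild family of bricks. The function $\Delta_n$ detects twisted morphisms between two consecutive preprojective, or preinjective, modules. At $(s,t)=(0,0)$ the ideal $J$ is generated by central elements, and the fact that $A_{0,0}$ and $H$ have the same $g$-vector fan is then a case of the reduction theorem of Eisele, Janssens and Raedschelders \cite{EJR}.

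Section \ref{background-sec} fixes the definitions and collects the facts that we use about the Kronecker algebra. Twisted morphisms are computed in Section \ref{twisted-sec}. In Section \ref{family-sec} we treat first the wild and then the tame members of the family, and prove the statements above.

\section{Background on presentations and Kronecker modules}\label{background-sec}

\subsection{Bricks and stable modules}
Let $A$ be an algebra. A module $M$ is a \emph{brick} if $\End_A(M)=k$. We call $A$ \emph{brick-tame} if, in each dimension, its bricks lie up to isomorphism in finitely many algebraic one-parameter families. We call $A$ \emph{strictly wild} if there is an $A$-$k\langle z_2,z_3\rangle$-bimodule, free of finite rank over the free algebra $k\langle z_2,z_3\rangle$, whose tensor functor is fully faithful on finite-dimensional modules. If the rank is $r$, the one-dimensional modules over the free algebra give a two-parameter family of pairwise non-isomorphic bricks of dimension $r$. Hence a strictly wild algebra is not brick-tame.

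A \emph{weight} is an element $\theta\in K_0(\operatorname{proj}A)$, evaluated on modules by $[P](M)=\dim\Hom_A(P,M)$. A non-zero module $M$ is \emph{$\theta$-stable} if $\theta(M)=0$ and $\theta(M')<0$ for each submodule $0\neq M'\neq M$, and it is \emph{stable} if this holds for some $\theta$. Stable modules are bricks. The $\theta$-stable modules of a given dimension vector have a coarse moduli space \cite{K}, and $A$ is \emph{stably tame} if all these spaces have dimension at most one.

\subsection{Presentations}
A \emph{presentation} is a morphism $p\colon P^{-1}\to P^0$ of projective modules, and its weight is $\theta_p=[P^0]-[P^{-1}]$. Write $D=\Hom_k(-,k)$ and let $\nu$ be the Nakayama functor. Since $D\Hom_A(P,M)\cong\Hom_A(M,\nu P)$, the linear map $\Hom_A(p,M)$ has kernel $\Hom_A(\coker p,M)$ and cokernel $D\Hom_A(M,\ker\nu p)$. In particular,
\begin{equation}\label{weight-eq}
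\theta_p(M)=\dim\Hom_A(\coker p,M)-\dim\Hom_A(M,\ker\nu p).
\end{equation}
Following \cite{DF}, let $E(p,p')$ be the space of morphisms $p\to p'[1]$ in the homotopy category. It is the cokernel of $\Hom_A(p,\coker p')$, so that
\begin{equation}\label{E-eq}
E(p,p')\cong D\Hom_A(\coker p',\ker\nu p).
\end{equation}
The algebra $A$ is \emph{$E$-tame} if for every weight $\theta$ there are presentations $p,p'$ of weight $\theta$ with $E(p,p')=0$.

A presentation $p$ is \emph{rigid} if $E(p,p)=0$. The weights of its indecomposable summands span a cone in $K_0(\operatorname{proj}A)\otimes\RR$. These cones form the \emph{$g$-vector fan}, and $A$ is \emph{$g$-tame} if their union is dense. We need two facts about this fan. Every cone is a face of a cone of full dimension \cite{AIR}. If $\theta$ lies in the interior of a cone of full dimension, then there are no $\theta$-stable modules \cite{BST,As}.

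The duality $D$ on modules and the duality $\Hom_A(-,A)$ on presentations show that all the properties just defined pass from $A$ to $A^{op}$.

By a \emph{family} over a variety $V$ we mean bound quiver algebras $A_v$, $v\in V$, on a fixed quiver, with a common basis of paths whose structure constants are regular functions of $v$. The next observation is routine and is not used in the proofs. We include it because it shows that, for $E$-tameness and $g$-tameness, Corollary \ref{main-cor}(1) describes the only way in which openness can fail.

\begin{proposition}\label{semicont-prop}
In any family, the $E$-tame locus and the $g$-tame locus are countable intersections of open sets.
\end{proposition}

\begin{proof}
Fix the multiplicities of the indecomposable projectives in $P^{-1}$ and $P^0$. The presentations $P^{-1}\to P^0$ then form a vector bundle over $V$. The space $E(p,p')$ is the cokernel of a linear map depending regularly on $(v,p,p')$, so its vanishing is an open condition, and bundle projections are open maps. Hence, for each $\theta$, the set $U_\theta$ of points admitting $p,p'$ of weight $\theta$ with $E(p,p')=0$ is open. So is the set $U'_\theta$ of points admitting a rigid presentation of weight $\theta$. The $E$-tame locus is $\bigcap_\theta U_\theta$. The $g$-tame locus is $\bigcap_C\bigcup_{\theta\in C}U'_\theta$, where $C$ runs through the non-empty open rational polyhedral cones.
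\end{proof}

\subsection{Kronecker modules}
A module $X$ over the Kronecker algebra $H$ is a pair of linear maps $a_1,a_2\colon X_1\to X_2$. Let $S_d\subseteq k[\alpha,\beta]$ be the space of forms of degree $d$, with $S_d=0$ for $d<0$. The indecomposable $H$-modules are the following (see \cite[Section 3.2]{Ri}):
\begin{itemize}
\item the preprojective modules $P_n=(S_{n-1},S_n)$, $n\geq0$, where $a_1$ and $a_2$ act as multiplication by $\alpha$ and $\beta$;
\item their duals, the preinjective modules $Q_n$, $n\geq0$;
\item the regular modules. Each of these is an iterated self-extension of one module $R_\lambda=(k,k)$, $\lambda=[\lambda_1:\lambda_2]\in\PP^1$, on which $a_i$ acts as $\lambda_i$. We then say that it \emph{lies over} $\lambda$.
\end{itemize}
We use the following standard facts.
\begin{enumerate}
\item[(K1)] The modules $P_n$, $Q_n$ and $R_\lambda$ are bricks. If $m<n$, then $\Hom_H(P_n,P_m)=0$ and $P_m$ embeds in $P_n$. Any submodule of a direct sum of modules $P_j$ with $j\leq n$ is again such a direct sum. For $n\geq1$, the module $P_n$ generates $P_{n+1}$.
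\item[(K2)] Let $X,Y$ be indecomposable with $\Hom_H(X,Y)=0$. Then $X$ and $Y$ are regular and lie over distinct points; or $(X,Y)=(P_0,Q_0)$; or, for some $n\geq1$, $Y=P_{n-1}$ and $X$ is generated by $P_n$; or, for some $n\geq1$, $X=Q_{n-1}$ and $Y$ is cogenerated by $Q_n$.
\item[(K3)] Let $\delta=[P_1]-[P_0]$. Any weight which is not a positive multiple of $\delta$ is the weight of a rigid presentation, and the cokernel of a rigid presentation has no regular summand. For each $\lambda$ there is a presentation $p_\lambda$ of weight $\delta$ with $\coker p_\lambda\cong\ker\nu p_\lambda\cong R_\lambda$.
\end{enumerate}

\section{Twisted morphisms}\label{twisted-sec}

Fix $(s,t)\in T$ and write $A=A_{s,t}$. The relations \eqref{relations} rewrite each path $y_i^\ell a_j$ as a combination of paths $a_{j'}x_{i'}^\ell$. The only overlaps among the defining relations are the products of three loops and the paths consisting of an arrow $a_j$ followed by two loops. These reduce to zero in either order. So $A$ has a basis consisting of the $2$ trivial paths, the $2$ arrows $a_j$, the $12$ loops and the $12$ paths $a_jx_i^\ell$. Its structure constants are polynomials in $s$ and $t$. Moreover $J^2=0$, and $A=H\oplus J$ with $H$ a subalgebra.

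\begin{definition}
Let $X$ and $Y$ be $H$-modules. A \emph{twisted morphism} from $X$ to $Y$ is a quadruple $f=(x_1,x_2,y_1,y_2)$ of linear maps $x_i\colon X_1\to Y_1$ and $y_i\colon X_2\to Y_2$ satisfying \eqref{relations}. Twisted morphisms form a vector space $\Tw(X,Y)=\Tw_{s,t}(X,Y)$. We say that $f$ \emph{generates} $Y$ if the images of its four components generate $Y$ as an $H$-module.
\end{definition}

The additive bifunctor $\Tw$ is the kernel of a natural transformation between bifunctors which are exact in each variable. It is therefore left exact in each variable. In particular, the vanishing of $\Tw(X,Y)$ passes to quotients of $X$, to submodules of $Y$, and to extensions in either variable.

\begin{lemma}\label{module-lemma}
If $M$ is an $A$-module with $JM\neq0$, then $\Tw(M/JM,JM)\neq0$.
\end{lemma}

\begin{proof}
As $J^2=0$, both $M/JM$ and $JM$ are $H$-modules. The loops map $M$ into $JM$ and annihilate $JM$. So, for each $\ell$, they induce a twisted morphism from $M/JM$ to $JM$. One of these three is non-zero because the loops generate $J$.
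\end{proof}

\subsection{Duality}
The family is closed under passing to the opposite algebra. Set
\[
s'=-\frac{s(1+t)}{1+s},\qquad t'=-\frac{t(1+s)}{1+t}.
\]
Then $s't'=st$, $1+s'=(1-st)/(1+s)$ and $1+t'=(1-st)/(1+t)$, so $(s',t')\in T$.

\begin{lemma}\label{duality-lemma}
We have $A_{s,t}^{op}\cong A_{s',t'}$ and $\Tw_{s,t}(X,Y)\cong\Tw_{s',t'}(DY,DX)$. Furthermore, for all $n\in\ZZ$,
\[
\Delta_n(s',t')=(1-st)^{n-2}(1+s)^2(1+t)^2\,\Delta_{-n}(s,t).
\]
\end{lemma}

\begin{proof}
On $T$, the relations \eqref{relations} are equivalent to
\begin{align*}
(1-st)\,a_1x_1&=(1+s')\,y_1a_1, & (1-st)\,a_2x_1&=y_1a_2-t\,y_2a_1,\\
(1-st)\,a_2x_2&=(1+t')\,y_2a_2, & (1-st)\,a_1x_2&=y_2a_1-s\,y_1a_2.
\end{align*}
Reverse all arrows and interchange the two vertices. With $\kappa_1=1+s$ and $\kappa_2=1+t$, the elements $x_i'=\kappa_iy_i$ and $y_i'=(1-st)\kappa_ix_i$ turn these relations into \eqref{relations} for $(s',t')$. This proves the first two claims. For the last one, divide
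\[
s'(1+s')^{n-1}-t'(1+t')^{n-1}=-(1-st)^{n-1}(1+s)(1+t)(s-t)\,\Delta_{-n}(s,t)
\]
by $s'-t'=-(s-t)(1-st)/\bigl((1+s)(1+t)\bigr)$. This gives the identity for $s\neq t$, and hence on all of $T$.
\end{proof}

\subsection{Computing twisted morphisms}
The next lemma is the main computation of the paper.

\begin{lemma}\label{preproj-lemma}
For $n\geq1$, we have $\Tw(P_n,P_{n-1})\neq0$ if and only if $\Delta_n(s,t)=0$.
\end{lemma}

\begin{proof}
A twisted morphism consists of maps $x_i\colon S_{n-1}\to S_{n-2}$ and $y_i\colon S_n\to S_{n-1}$ such that, for all $g\in S_{n-1}$,
\begin{align}
y_1(\alpha g)&=(1+s)\,\alpha x_1(g), & y_1(\beta g)&=\beta x_1(g)+t\,\alpha x_2(g),\label{y1-eq}\\
y_2(\beta g)&=(1+t)\,\beta x_2(g), & y_2(\alpha g)&=\alpha x_2(g)+s\,\beta x_1(g).\label{y2-eq}
\end{align}
Put $\xi=\alpha x_2-\beta x_1\in\End_k(S_{n-1})$ and $\eta=\alpha y_2-\beta y_1\in\End_k(S_n)$. The four equations give $\eta(\alpha g)=\alpha\xi(g)$ and $\eta(\beta g)=\beta\xi(g)$. So $(\xi,\eta)$ is an endomorphism of the brick $P_n$, that is, multiplication by a scalar $c$.

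\emph{Step 1: if $c=0$, the twisted morphism is zero.} Since $\alpha$ and $\beta$ are coprime, we can write $(x_1,x_2)=(\alpha\varphi,\beta\varphi)$ and $(y_1,y_2)=(\alpha\psi,\beta\psi)$ with $\varphi\colon S_{n-1}\to S_{n-3}$ and $\psi\colon S_n\to S_{n-2}$. The left-hand equations in \eqref{y1-eq} and \eqref{y2-eq} become
\[
\psi(\alpha g)=(1+s)\,\alpha\varphi(g),\qquad \psi(\beta g)=(1+t)\,\beta\varphi(g).
\]
Thus $(\varphi,\psi)$ is a morphism from $P_n$ to the module obtained from $P_{n-2}$ by rescaling its two arrows by non-zero constants (here $P_{-1}=0$). That module is isomorphic to $P_{n-2}$, so $\varphi=\psi=0$ by (K1).

\emph{Step 2: $c\,\Delta_n(s,t)=0$.} Let $g_i=\alpha^i\beta^{n-1-i}$ for $0\leq i\leq n-1$, and $G_i=\alpha^i\beta^{n-i}$ for $0\leq i\leq n$. Thus $\beta g_i=G_i$ and $\alpha g_i=G_{i+1}$. Let $u_i$ and $v_i$ be the coefficients of $g_i$ in $\alpha x_2(g_i)$ and in $-\beta x_1(g_i)$, and let $U_i$ be the coefficient of $G_i$ in $\alpha y_2(G_i)$. Then $u_i+v_i=c$. Also $u_0=0$ and $v_{n-1}=0$, as $\alpha\nmid g_0$ and $\beta\nmid g_{n-1}$. Multiplying \eqref{y2-eq} by $\alpha$ and comparing coefficients, we get $U_i=(1+t)u_i$ and $U_{i+1}=u_i-sv_i$. Hence
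\begin{equation}\label{recursion}
u_0=0,\qquad (1+t)\,u_{i+1}=(1+s)\,u_i-sc\quad(0\leq i\leq n-2).
\end{equation}
The solution is $u_i=-sc\sum_{j=0}^{i-1}(1+s)^j(1+t)^{-j-1}$, and therefore
\begin{equation}\label{end-eq}
\begin{aligned}
(1+t)^{n-1}(c-u_{n-1})&=c\Bigl((1+t)^{n-1}+s\sum_{j=0}^{n-2}(1+s)^j(1+t)^{n-2-j}\Bigr)\\
&=c\,\Delta_n(s,t).
\end{aligned}
\end{equation}
The left-hand side vanishes because $v_{n-1}=0$. Steps 1 and 2 prove the ``only if'' part.

\emph{Step 3: existence.} Assume $\Delta_n(s,t)=0$. Define $u_i$ by \eqref{recursion} with $c=1$, so that $u_{n-1}=1$ by \eqref{end-eq}. Put $v_i=1-u_i$ and $U_i=(1+t)u_i$ for $i\leq n-1$. Put also $U_n=1$, and $V_i=1-U_i$ for $i\leq n$. Since $u_0=v_{n-1}=U_0=V_n=0$, the formulas
\begin{align*}
x_1(g_i)&=-v_i\,g_i/\beta, & x_2(g_i)&=u_i\,g_i/\alpha,\\
y_1(G_i)&=-V_i\,G_i/\beta, & y_2(G_i)&=U_i\,G_i/\alpha
\end{align*}
define linear maps between the required spaces. For $g=g_i$, the equations \eqref{y1-eq} and \eqref{y2-eq} amount to
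\[
V_{i+1}=(1+s)v_i,\quad V_i=v_i-tu_i,\quad U_i=(1+t)u_i,\quad U_{i+1}=u_i-sv_i.
\]
The third holds by definition. The fourth is \eqref{recursion} for $i\leq n-2$, and it reads $1=1$ for $i=n-1$. The first follows from the fourth, and the second from the third. The resulting twisted morphism is non-zero, since $\xi$ is the identity.
\end{proof}

Let $\sigma$ be the automorphism $[\mu_1:\mu_2]\mapsto[(1+s)\mu_1:(1+t)\mu_2]$ of $\PP^1$. It is the identity exactly when $s=t$.

\begin{lemma}\label{regular-lemma}
Let $\lambda\neq\mu$. Then $\Tw(R_\lambda,R_\mu)\neq0$ if and only if $\lambda=\sigma(\mu)$, and in that case there is a twisted morphism which generates $R_\mu$.
\end{lemma}

\begin{proof}
Here $x_i$ and $y_i$ are scalars. Put $\xi=\mu_1x_2-\mu_2x_1$ and $\eta=\mu_1y_2-\mu_2y_1$. As in the previous proof, \eqref{relations} gives $\eta\lambda_i=\mu_i\xi$ for $i=1,2$, so $\xi=\eta=0$. Hence $x_i=\mu_i\varphi$ and $y_i=\mu_i\psi$ for some scalars $\varphi,\psi$. For quadruples of this form, \eqref{relations} is equivalent to
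\[
\psi\lambda_1=(1+s)\mu_1\varphi,\qquad\psi\lambda_2=(1+t)\mu_2\varphi.
\]
This system has a non-zero solution precisely when $\lambda=\sigma(\mu)$. Such a solution has $\varphi\neq0$, and so it generates $R_\mu$.
\end{proof}

\begin{proposition}\label{vanishing-prop}
Let $X$ and $Y$ be indecomposable $H$-modules with $\Hom_H(X,Y)=0$ and $\Tw(X,Y)\neq0$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $X$ and $Y$ are regular, $Y$ lies over some $\mu$ with $\sigma(\mu)\neq\mu$, and $X$ lies over $\sigma(\mu)$;
\item[(b)] $Y=P_{n-1}$ for some $n\geq1$ with $\Delta_n(s,t)=0$;
\item[(c)] $X=Q_{n-1}$ for some $n\geq1$ with $\Delta_{-n}(s,t)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We go through the four cases of (K2), using the left exactness of $\Tw$. In the first case, Lemma \ref{regular-lemma} gives (a). The second case does not occur, because $P_0$ and $Q_0$ are supported at different vertices. In the third case $\Tw(P_n,P_{n-1})\neq0$, and Lemma \ref{preproj-lemma} gives (b). In the fourth case $\Tw(Q_{n-1},Q_n)\neq0$. By Lemma \ref{duality-lemma} this means that $\Tw_{s',t'}(P_n,P_{n-1})\neq0$, so $\Delta_n(s',t')=0$ and (c) holds.
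\end{proof}

\begin{remark}
For $s=t$, the coefficients in \eqref{relations} form Yang's $R$-matrix $1+t\cdot\mathrm{flip}$ \cite{Ya}. If we identify $P_n$ with $\mathcal O(n)$ by the usual tilting equivalence with $\PP^1$, then Lemma \ref{preproj-lemma} is a relative of a familiar fact: the bundle of first-order principal parts of $\mathcal O(n)$ is isomorphic to $\mathcal O(n)\oplus\mathcal O(n-2)$ exactly when $n=0$ in $k$.
\end{remark}

\section{Wild and tame members of the family}\label{family-sec}

\subsection{Wild members}
Let $X$ and $Y$ be bricks over $H$ with $\Hom_H(X,Y)=0$, and let $f=(x_1,x_2,y_1,y_2)\in\Tw(X,Y)$ generate $Y$. To a representation $N=(z_1,z_2,z_3\colon N_1\to N_2)$ of the Kronecker quiver with three arrows we attach the $H$-module
\[
M(N)=(X\otimes N_1)\oplus(Y\otimes N_2).
\]
Let $x_i^\ell$ and $y_i^\ell$ map the first summand to the second by $x_i\otimes z_\ell$ and $y_i\otimes z_\ell$, and let them annihilate the second summand. Then $M(N)$ is an $A$-module. Since $f$ generates $Y$, we have $JM(N)=Y\otimes\sum_\ell z_\ell(N_1)$.

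\begin{lemma}\label{embedding-lemma}
The functor $N\mapsto M(N)$ is fully faithful on the representations with $N_2=\sum_\ell z_\ell(N_1)$. Consequently, $A$ is strictly wild.
\end{lemma}

\begin{proof}
Let $h\colon M(N)\to M(N')$ be a morphism between two such modules. It maps $Y\otimes N_2=JM(N)$ into $Y\otimes N_2'=JM(N')$. It maps $X\otimes N_1$ into $X\otimes N_1'$ because $\Hom_H(X,Y)=0$. As $X$ and $Y$ are bricks, $h=(1\otimes h_1)\oplus(1\otimes h_2)$ for unique linear maps $h_1,h_2$. Since $f\neq0$, such a map commutes with the loops if and only if $h_2z_\ell=z'_\ell h_1$ for all $\ell$. For the last claim, take $N_1=N_2$ and $z_1=1$. The resulting functor on $k\langle z_2,z_3\rangle$-modules is given by a bimodule which is free of rank $\dim X+\dim Y$.
\end{proof}

\begin{proposition}\label{wild-prop}
If $\Delta_n(s,t)=0$ for some $n\in\ZZ$, then $A$ is strictly wild, and it is not stably tame, not $E$-tame and not $g$-tame.
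\end{proposition}

\begin{proof}
The function $\Delta_0=1/\bigl((1+s)(1+t)\bigr)$ has no zeros. By Lemma \ref{duality-lemma} we may replace $A$ by $A^{op}$, and so assume that $n\geq1$. Choose the least such $n$. As $\Delta_1=1$, we have $n\geq2$. Put $X=P_n$ and $Y=P_{n-1}$, and choose $0\neq f\in\Tw(X,Y)$ by Lemma \ref{preproj-lemma}.

We claim that $f$ generates $Y$. If not, then by (K1) it takes values in a direct sum of modules $P_j$ with $j\leq n-2$, whence $\Tw(P_n,P_{n-2})\neq0$. Since $P_{n-1}$ generates $P_n$, we get $\Tw(P_{n-1},P_{n-2})\neq0$, so $\Delta_{n-1}(s,t)=0$. This contradicts the choice of $n$. Hence Lemma \ref{embedding-lemma} applies, and $A$ is strictly wild.

\emph{Stable modules.} Let $\theta$ be a weight with $\theta(X)>0>\theta(Y)$. Since $\theta(P_j)$ is an affine function of $j$, it is negative for all $j\leq n-1$. Put
\[
\widetilde\theta(N)=\theta(M(N))=\theta(X)\dim N_1+\theta(Y)\dim N_2.
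\]
We show that $M(N)$ is $\theta$-stable whenever $N$ is $\widetilde\theta$-stable.

Let $0\neq M'\neq M(N)$ be a submodule. By (K1), as an $H$-module $M'$ is the direct sum of some $X^m$ and of modules $P_j$ with $j\leq n-1$. The summand $X^m$ equals $X\otimes N_1'$ for a subspace $N_1'\subseteq N_1$. Put $N_2'=\sum_\ell z_\ell(N_1')$, so that $N'=(N_1',N_2')$ is a subrepresentation of $N$. As $f$ generates $Y$, the module $M'$ contains $M(N')$. Now $M(N')$ is a direct summand of the $H$-module $M(N)$, so $M'=M(N')\oplus Z$ as $H$-modules. By the Krull--Schmidt theorem, $Z$ is a direct sum of modules $P_j$ with $j\leq n-1$. Therefore
\[
\theta(M')=\widetilde\theta(N')+\theta(Z),
\]
and both terms are at most $0$. They can both vanish only if $Z=0$ and $N'$ is $0$ or $N$, which is excluded. This proves that $M(N)$ is $\theta$-stable.

\emph{$A$ is not stably tame.} Let $\theta_0$ be the weight $V\mapsto(2n+1)\dim V_1-(2n-1)\dim V_2$. Then $\theta_0(X)=1$ and $\theta_0(Y)=-1$. For $c\in k^3$, put $M_c=M(N)$, where $N_1=N_2=k$ and $z_\ell=c_\ell$. For $c\neq0$ the module $M_c$ is $\theta_0$-stable. By Lemma \ref{embedding-lemma}, two of these modules are isomorphic only if their parameters are proportional. So the corresponding moduli space has dimension at least two.

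\emph{$A$ is not $E$-tame.} Let $p$ and $p'$ be presentations of weight $\theta_0$, and suppose that $E(p,p')=0$. As $\theta_0(M_c)=0$, we may form the polynomials $\det\Hom_A(p,M_c)$ and $\det\Hom_A(p',M_c)$ in $c\in k^3$. Both vanish at $c=0$, because $M_0=X\oplus Y$ and $\theta_0(X)>0$. Two polynomials in three variables cannot have an isolated common zero, so they have a common zero $c\neq0$. For this $c$,
\[
\Hom_A(\coker p',M_c)\neq0\quad\text{and}\quad\Hom_A(M_c,\ker\nu p)\neq0.
\]
Let $Z$ be the image of a non-zero morphism $\coker p'\to M_c$. By \eqref{E-eq} we have $\Hom_A(Z,\ker\nu p)=0$, so $\theta_0(Z)\geq0$ by \eqref{weight-eq}. Since $M_c$ is stable, $Z=M_c$. This contradicts $\Hom_A(M_c,\ker\nu p)\neq0$.

\emph{$A$ is not $g$-tame.} Let $C$ be the non-empty open cone of real weights with $\theta(X)>0>\theta(Y)$ and $2/3<-\theta(Y)/\theta(X)<3/2$. For an integral weight $\theta\in C$, the dimension vector $d=(-\theta(Y),\theta(X))$ lies in the fundamental region of the Kronecker quiver with three arrows, and is not isotropic. So $d$ is a Schur root \cite{Kac}. By \cite[Theorem 6.1]{Sc} (see \cite{CB2} for arbitrary characteristic), a general representation of dimension vector $d$ is stable for the weight $\langle d,-\rangle-\langle-,d\rangle$, where $\langle-,-\rangle$ is the Euler form. That weight is a positive multiple of $\widetilde\theta$. Thus there is a $\theta$-stable $A$-module for every integral $\theta\in C$.

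If $C$ met the $g$-vector fan, it would meet the interior of a cone of full dimension, and this intersection would contain an integral weight. That is impossible, so the fan is not dense.
\end{proof}

\subsection{Tame members}
For a presentation $p$ over $H$, write $p_A=A\otimes_Hp$. This is a presentation over $A$ of the same weight.

\begin{lemma}\label{lifting-lemma}
Let $p$ and $p'$ be presentations over $H$. If $E(p,p')=0$ and $\Tw(\coker p',\ker\nu p)=0$, then $E(p_A,p'_A)=0$.
\end{lemma}

\begin{proof}
For a projective $A$-module $P$, the submodule of $\nu_AP$ annihilated by $J$ is naturally isomorphic to $\nu_H(P/JP)$. Hence the largest submodule of $\ker\nu p_A$ annihilated by $J$ is $\ker\nu p$. Similarly, the largest quotient of $\coker p'_A$ annihilated by $J$ is $\coker p'$.

If $E(p_A,p_A')\neq0$, then by \eqref{E-eq} some $A$-module $Z\neq0$ is both a quotient of $\coker p'_A$ and a submodule of $\ker\nu p_A$. If $JZ=0$, then $Z$ is a quotient of $\coker p'$ and a submodule of $\ker\nu p$, contrary to $E(p,p')=0$. If $JZ\neq0$, then $Z/JZ$ is a quotient of $\coker p'$ and $JZ$ is a submodule of $\ker\nu p$. Lemma \ref{module-lemma} and left exactness then give $\Tw(\coker p',\ker\nu p)\neq0$, again a contradiction.
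\end{proof}

\begin{lemma}\label{brick-lemma}
Let $M$ be a brick over $A$ with $JM\neq0$. Then there are indecomposable summands $X$ of $M/JM$ and $Y$ of $JM$ with $\Hom_H(X,Y)=0$ and $\Tw(X,Y)\neq0$.
\end{lemma}

\begin{proof}
A non-zero morphism $M/JM\to JM$ would give a non-zero nilpotent endomorphism of $M$. So $\Hom_H(M/JM,JM)=0$, and the claim follows from Lemma \ref{module-lemma}.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{stable-thm}]
By Proposition \ref{wild-prop}, each of (3), (4) and (5) implies (1). The implication $(2)\Rightarrow(3)$ holds because $H$ is tame. Assume (1) from now on, so that only case (a) of Proposition \ref{vanishing-prop} can occur.

To prove (2), let $M$ be $\theta$-stable with $JM\neq0$, and take $X$ and $Y$ as in Lemma \ref{brick-lemma}. Both are regular, so their dimension vectors are positive multiples of $(1,1)$. But $X$ is a proper quotient of $M$ and $Y$ is a proper submodule, so $\theta(X)>0>\theta(Y)$. This is a contradiction.

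Next, let $\theta$ be a weight which is not a positive multiple of $\delta$. By (K3), it is the weight of a rigid presentation $p$ over $H$, and $\coker p$ has no regular summand. As $\Hom_H(\coker p,\ker\nu p)=0$, Proposition \ref{vanishing-prop} gives $\Tw(\coker p,\ker\nu p)=0$. So $p_A$ is rigid by Lemma \ref{lifting-lemma}. The $g$-vector fan of $A$ thus contains all rational rays except possibly one, which proves (5).

Finally, let $\theta=m\delta$ with $m\geq1$. Choose $\mu\in\PP^1$ and $\lambda\notin\{\mu,\sigma(\mu)\}$. By (K3) and Lemma \ref{regular-lemma}, the presentations $p=p_\mu^{\oplus m}$ and $p'=p_\lambda^{\oplus m}$ satisfy the hypotheses of Lemma \ref{lifting-lemma}. Hence $E(p_A,p_A')=0$. Together with the previous paragraph, this proves (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{brick-thm}]
Assume (1). Then $\sigma$ is the identity and no $\Delta_n$ vanishes at $(s,t)$, so none of the cases of Proposition \ref{vanishing-prop} can occur. Lemma \ref{brick-lemma} now gives (2). The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are clear.

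Suppose that (1) fails. If $s=t$, then some $\Delta_n$ vanishes at $(s,t)$, and $A$ is strictly wild by Proposition \ref{wild-prop}. If $s\neq t$, choose $\mu$ with $\sigma(\mu)\neq\mu$. By Lemma \ref{regular-lemma}, we can apply Lemma \ref{embedding-lemma} to $X=R_{\sigma(\mu)}$ and $Y=R_\mu$. So $A$ is again strictly wild.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-cor}]
(1) The functions $q=(1+s)/(1+t)$ and $r=t/s$ are birational coordinates on $T$, with inverse $s=(q-1)/(1-qr)$, $t=rs$. Where $s\neq0$ and $s\neq t$, we have $\Delta_n(s,t)=0$ if and only if $r=q^{n-1}$. By Theorem \ref{stable-thm}, it suffices to show that the set
\[
\Sigma=\{(q,r)\in(k^*)^2\mid r=q^m\text{ for some }m\in\ZZ\}
\]
and its complement are both dense. The set $\Sigma$ is dense because it contains infinitely many distinct irreducible curves. If $q$ is a root of unity, then $(q,r)\notin\Sigma$ for all but finitely many $r$. As $k$ contains infinitely many roots of unity, the complement is dense too.

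(2) The first statement is contained in Theorem \ref{brick-thm}. In characteristic zero, the members on the line $s=t$ which are not brick-tame are those with $t=-1/n$, $|n|\geq2$. This subset of the line is infinite and has infinite complement, so it is not constructible.

(3) The algebra is strictly wild by Theorem \ref{brick-thm}. A bimodule of rank $r$ exhibiting this gives a two-parameter family of pairwise non-isomorphic bricks of dimension $r$. As $H$ is tame, one of these bricks, say $M$, has $JM\neq0$. Here $\sigma$ is the identity, and $\Delta_m(t,t)=0$ only for $m=n$. By Lemma \ref{brick-lemma} and Proposition \ref{vanishing-prop}, the module $P_{n-1}$ is a summand of $JM$. Hence $r>\dim P_{n-1}=2n-1$.

(4) The point $(2,2)$ lies in $T$ unless the characteristic is $3$. The equation $1+2n=0$ has no solution $n\in\ZZ$ in characteristic zero, and it has one in every odd characteristic. Now apply Theorems \ref{stable-thm} and \ref{brick-thm}.
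\end{proof}

\begin{remark}
Two questions are not decided here. Our algebras have loops, and we do not know whether the four properties are open in families of algebras whose quivers have no oriented cycles. Also, in positive characteristic the brick-tame locus of our family is locally closed. It shows that brick-tameness is not open, but it does not show that brick-tameness fails to be constructible in that case.
\end{remark}

\end{document}
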